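\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tail}{\mathcal{T}}

\begin{document}
\begin{center}
\Large{\textbf{The discrete collision-induced breakage equation with mass transfer: optimal range of existence, gelation and uniqueness}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small {\bf Abstract.} The discrete collision-induced breakage equation with mass transfer is studied for the collision kernels $a_{j,k}=A(j^\alpha k^\beta+j^\beta k^\alpha)$, $\alpha\le\beta$, and the daughter distribution functions introduced by Ali, Giri and Lauren\c{c}ot. Global mass-conserving solutions are shown to exist for all these distribution functions and all initial data with finite mass if and only if $\alpha<1$, whatever the value of $\beta$. For the multiplicative kernel, which had been left open, mass conservation may thus break down in finite time. The exact threshold is computed for a one-parameter family of distribution functions, and no breakdown occurs for the uniform one. When $\alpha<1$, uniqueness holds if the initial mass above size $R$ is $o(1/\log R)$, and may fail if it is $O(1/\log R)$. Stationary solutions are constructed in the enlarged range.}
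\end{quote}

\section{Introduction}

When two droplets or grains collide without sticking, their matter is shared among several fragments, and one fragment may be heavier than both partners. Large clusters can therefore appear although no collision ends in coalescence. We ask whether this mass transfer can carry a positive amount of matter to infinite size in finite time, as coagulation does during gelation.

Let $w_i(t)\ge0$ be the concentration at time $t$ of clusters of size $i\in\mathbb N=\{1,2,\dots\}$. The discrete collision-induced breakage equation is
\begin{align}
\frac{dw_i}{dt}&=\frac12\sum_{j,k\ge1}B^i_{j,k}a_{j,k}w_jw_k-w_i\sum_{k\ge1}a_{i,k}w_k,\qquad i\in\mathbb N,\label{eq}\\
w_i(0)&=\win_i,\qquad i\in\mathbb N.\label{ic}
\end{align}
The collision kernel $a_{j,k}=a_{k,j}$ is the rate at which clusters of sizes $j$ and $k$ meet. The daughter distribution function $B^i_{j,k}$ is the mean number of fragments of size $i$ produced by such a collision, and
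\begin{equation}\label{LMC}
B^i_{j,k}=B^i_{k,j}\ge0,\qquad B^i_{j,k}=0\ \text{ for } i\ge j+k,\qquad \sum_{i\ge1}iB^i_{j,k}=j+k .
\end{equation}

The mathematical study of this system, coupled with coagulation, began with Lauren\c{c}ot and Wrzosek \cite{LW}, who obtained global mass-conserving solutions when $a_{j,k}\le A(j+k)$. If mass transfer is excluded, kernels with quadratic growth are handled in \cite{AGL0}, and the growth condition is removed in \cite{AL} under an assumption on the fragments. With mass transfer, Ali, Giri and Lauren\c{c}ot \cite{AGL} consider
\begin{equation}\label{model}
a_{j,k}=A(j^\alpha k^\beta+j^\beta k^\alpha),\qquad \alpha\le\beta,\quad A>0.
\end{equation}
They assume that
\begin{equation}\label{two}
\sum_{i\ge1}B^i_{j,k}\ge2,\qquad j,k\ge1,
\end{equation}
and that, for every $m>1$, there are $\epsilon_m\in(0,1)$ and $\kappa_m\ge1$ with
\begin{equation}\label{Pov}
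\sum_{i\ge1}i^mB^i_{j,k}\le(1-\epsilon_m)(j^m+k^m)+\kappa_m(jk^{m-1}+j^{m-1}k),\qquad j,k\ge1.
\end{equation}
For $\alpha<1$ and $0<\beta\le1$, they construct a global mass-conserving solution whose superlinear moments are finite for positive times. They prove uniqueness when the moment of order $1+\beta$ is finite, and they construct stationary solutions. Whether their existence theorem extends to the multiplicative kernel $\alpha=\beta=1$ is left open in \cite[Remark~2.3]{AGL}. Jaiswal and Giri \cite{JG} treat continuous sizes under the same upper bounds on $\alpha$ and $\beta$, and raise the same question. More recently, Luo and Liu \cite{LL} excluded gelation for a Boltzmann equation with mass exchange, in which the exchange rate grows at most linearly and is multiplied by a hard potential factor.

Our main result identifies the exact range of exponents.
\begin{quote}
\emph{For the kernel \eqref{model}, a global mass-conserving solution exists for every initial condition with finite mass and every $B$ satisfying \eqref{LMC}, \eqref{two} and \eqref{Pov} if and only if $\alpha<1$.}
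\end{quote}
The restriction $\beta\le1$ is thus superfluous, and the question of \cite{AGL} has a negative answer. On the borderline $\alpha=1$ we give a sharp sufficient condition for global existence. We also find the decay of the initial condition at which uniqueness is lost.

When $\beta\le0$ the kernel is bounded and existence follows from \cite{LW}. We therefore assume from now on that
\begin{equation}\label{ker}
a_*j^\beta k^\alpha\le a_{j,k}=a_{k,j}\le a^*j^\beta k^\alpha\quad\text{for } j\ge k\ge1,\qquad \alpha\le\beta,\quad\beta>0,
\end{equation}
with $0<a_*\le a^*$. This includes \eqref{model}, with $a_*=A$ and $a^*=2A$. We use \eqref{Pov} in the following form: there are $q\in[3/4,1)$, $\sigma\in(0,1)$ and $L\ge4$ such that
\begin{equation}\label{chip}
\sum_{i\le qj}iB^i_{j,k}\ge\sigma(j+k)\qquad\text{for } j\ge Lk .
\end{equation}

\begin{lemma}\label{equiv}
Under \eqref{LMC}, condition \eqref{Pov} for $m=2$, condition \eqref{Pov} for all $m>1$, and condition \eqref{chip} are equivalent.
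\end{lemma}

\begin{proof}
Assume \eqref{Pov} for $m=2$ and put $\sigma=\epsilon_2/4$. If $L$ is large and $j\ge Lk$, then $\sum_ii^2B^i_{j,k}\le(1-2\sigma)(j+k)^2$. The fraction of the mass $j+k$ carried by sizes above $(1-\sigma)(j+k)$ is then at most $(1-2\sigma)/(1-\sigma)\le1-\sigma$. Since $(1-\sigma)(j+k)\le(1-\sigma/2)j$ for large $L$, we get \eqref{chip}.

Conversely, assume \eqref{chip} and let $m>1$. For $j\ge Lk$,
\[
\sum_ii^mB^i_{j,k}\le(1-\sigma+\sigma q^{m-1})(j+k)^m\le(1-\sigma+\sigma q^{m-1})j^m+m2^{m-1}j^{m-1}k.
\]
For $k\le j<Lk$, the same sum is at most $(j+k)^m\le2^mLj^{m-1}k$.
\end{proof}

\begin{example}
Equal sharing,
\begin{equation}\label{S}
S^i_{j,k}=\delta_{i,\lfloor(j+k)/2\rfloor}+\delta_{i,\lceil(j+k)/2\rceil},
\end{equation}
satisfies \eqref{LMC} and \eqref{two}. It satisfies \eqref{chip} for every admissible $(q,\sigma,L)$, because both fragments have size at most $3j/4$ when $j\ge4k$.
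\end{example}

\begin{example}
For $\theta\in[0,1)$, let
\begin{equation}\label{Btheta}
B^i_{j,k}=\theta\big(\delta_{i,1}+\delta_{i,j+k-1}\big)+\frac{2(1-\theta)}{j+k-1},\qquad1\le i\le j+k-1.
\end{equation}
With probability $\theta$ the partners merge and eject a monomer; otherwise their mass is split uniformly. Each collision produces exactly two fragments, and $\sum_ii^2B^i_{j,k}\le\frac{2+\theta}{3}(j+k)^2$. By Lemma~\ref{equiv}, all the above assumptions on $B$ hold. The case $\theta=0$ is the uniform distribution of \cite[Example~1.1]{AGL}.
\end{example}

Several ingredients come from earlier work. The use of \eqref{two} to maintain a population of small clusters which break the large ones is taken from \cite{AGL}. Luo and Liu \cite{LL} combine such a reservoir with weights built from the hinge functions $(x-R)_+$, and Proposition~\ref{key} rests on the same combination. Here it is applied to arbitrary solutions, through bounded test functions. The gelation proof adapts the classical count of clusters for Smoluchowski's equation, see \cite{BLL}. The uniqueness proof starts from the weighted $\ell^1$ estimate of \cite{AGL} and treats the singularity at $t=0$ in the spirit of Mischler and Wennberg \cite{MW}.

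\subsection{Outline}
The results are stated in Section~\ref{sec2}. Section~\ref{sec3} contains the moment estimates and the existence proofs. Gelation is treated in Section~\ref{sec4}, uniqueness and its failure in Section~\ref{sec5}, and stationary solutions in Section~\ref{sec6}.

\section{Main results}\label{sec2}

\subsection{Notation}
For $m\in\mathbb R$, let $Y_m$ be the space of sequences with $\|y\|_m=\sum_ii^m|y_i|<\infty$, and let $Y_m^+$ be its positive cone. We write $x\wedge R=\min\{x,R\}$ and $x_+=\max\{x,0\}$. For $y\ge0$ and $R>0$, set
\begin{gather*}
M_m(y)=\sum_ii^my_i,\qquad \Tail_R(y)=\sum_{i\ge R}iy_i,\\
N_R(y)=\sum_i(i\wedge R)y_i,\qquad E_R(y)=\sum_i(i-R)_+y_i.
\end{gather*}
Throughout, \eqref{LMC}, \eqref{two}, \eqref{ker} and \eqref{chip} are assumed, and $\win\in Y_1^+$ satisfies
\[
0<\rho_0\le M_0(\win)\le M_1(\win)\le\rho_1.
\]
We call $\alpha,\beta,a_*,a^*,q,\sigma,L,\rho_0,\rho_1$ the \emph{parameters}.

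\subsection{Weak solutions}
We keep the notion of solution used in \cite{AGL}.

\begin{definition}\label{def}
Let $T\in(0,\infty]$. A solution to \eqref{eq}--\eqref{ic} on $[0,T)$ is a sequence $w=(w_i)_{i\ge1}$ of non-negative continuous functions on $[0,T)$ such that, for all $i\ge1$ and $t<T$, both series in \eqref{eq} belong to $L^1(0,t)$ and \eqref{eq}--\eqref{ic} holds in integrated form. It is mass-conserving if $M_1(w(t))=M_1(\win)$ for all $t<T$, and global if $T=\infty$.
\end{definition}

\subsection{Existence and gelation}

\begin{theorem}\label{TH1}
Let $\alpha<1$. Then \eqref{eq}--\eqref{ic} has a global mass-conserving solution. Moreover, every solution $w$ on $[0,T)$ with $M_1(w(t))\le M_1(\win)$ for all $t<T$ is mass-conserving, $M_0(w)$ is non-decreasing, and, for $m>1$ and $t\in(0,T)$,
\begin{align}
M_m(w(t))&\le F_m\Big(1+\frac1t\Big)^{(m-1)/\beta},\label{create}\\
M_m(w(t))&\le\max\{M_m(\win),\mu_m\}.\label{prop}
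\end{align}
The constants $F_m$ and $\mu_m$ depend only on $m$ and the parameters.
\end{theorem}

This extends \cite[Theorem~2.2]{AGL} to all $\beta>0$, and its estimates now hold for every mass-conserving solution. When $\beta\le1$, assumption \eqref{two} is not needed for existence, see Remark~\ref{notwo}. The condition $\alpha<1$ cannot be relaxed.

\begin{theorem}\label{TH2}
Let $\alpha\ge1$, and let $B$ be given by \eqref{Btheta} with $\theta\in(0,1)$. Assume that $\rho_0=M_0(\win)$ and $\rho_1=M_1(\win)$ satisfy $\theta a_*\rho_1>2a^*\rho_0$. If there is a mass-conserving solution on $[0,T)$, then
\[
T\le\frac{2\rho_0}{\rho_1(\theta a_*\rho_1-2a^*\rho_0)}.
\]
\end{theorem}

For instance, for the kernel \eqref{model} with $\alpha\ge1$, $\theta=1/2$ and $\win_i=\delta_{i,9}$, there is no global mass-conserving solution.

On the borderline $\alpha=1$, the outcome depends on the number of \emph{large} fragments. Fix $\bar a$ such that $a_{j,k}\le\bar a(j^\beta k+jk^\beta)$ for all $j,k$. Let $\nu_0\in(1,2]$ and $\nu_\infty\in[1,2]$ have the following property: for each $\varepsilon>0$ there is $\Lambda\ge2$ such that, for $R\ge\Lambda$ and $j\ge\Lambda R$,
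\begin{equation}\label{nu}
\frac1R\sum_i(i\wedge R)B^i_{j,k}\ge
\begin{cases}\nu_0-\varepsilon&\text{if } k\le R/\Lambda,\\ \nu_\infty-\varepsilon&\text{if } k\ge\Lambda R.\end{cases}
\end{equation}
By \eqref{hinge0} below, this always holds with $\nu_\infty=1$ and some $\nu_0>1$.

\begin{theorem}\label{TH3}
Let $\alpha=1$ and assume that
\begin{equation}\label{sub}
a_*(\nu_0-1)\rho_0>\bar a(2-\nu_\infty)(\rho_1-\rho_0).
\end{equation}
Then \eqref{eq}--\eqref{ic} has a global mass-conserving solution. Every mass-conserving solution satisfies \eqref{create}, where $F_m$ now also depends on $\bar a$ and on the constants in \eqref{nu}.
\end{theorem}

Condition \eqref{sub} holds for any $B$ when $\rho_1/\rho_0$ is close to $1$. It holds for any initial condition when $\nu_\infty=2$, as is the case for the uniform distribution. It is also sharp.

\begin{corollary}\label{COR}
Let $B$ be given by \eqref{Btheta} with $\theta\in[0,1)$, and let $\rho_0=M_0(\win)$ and $\rho_1=M_1(\win)$.
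\begin{itemize}
\item[(a)] If $a_{j,k}=jk$, a global mass-conserving solution exists if and only if
\[(2-\theta)\rho_0\ge\theta\rho_1.\]
\item[(b)] If $a_{j,k}=j^\beta k+jk^\beta$ with $\beta>1$, such a solution exists when $\rho_0>\theta\rho_1$. When $\rho_0<\theta\rho_1$, there is an initial condition with the same two moments for which none exists.
\end{itemize}
\end{corollary}

We do not study the continuation of solutions after mass conservation has failed. Nor do we classify the individual distributions $B$ that lead to gelation when $\alpha>1$.

\subsection{Uniqueness}

\begin{theorem}\label{TH4}
There is at most one mass-conserving solution on $[0,T)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha<1$ or $\alpha=\beta=1$, and $\Tail_R(\win)\log R\to0$ as $R\to\infty$;
\item[(b)] $\alpha<1$, and $\sum_iB^i_{j,k}\le C(j+k)^\omega$ for some $C>0$, some $\omega\in[0,1)$ and all $j,k$;
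\item[(c)] $\alpha=1$, and $\win\in Y_m$ for some $m>1$.
\end{itemize}
Suppose that $\alpha<1$ and that (a) or (b) holds. If a sequence of initial conditions converges to $\win$ in $Y_1$, then any corresponding global mass-conserving solutions converge in $C([0,t];Y_1)$, for all $t>0$, to the one starting from $\win$.
\end{theorem}

The condition on $\win$ in (a) holds as soon as $\sum_ii\log i\,\win_i<\infty$, whereas \cite[Theorem~2.4]{AGL} requires $\win\in Y_{1+\beta}$. Case (b) covers \eqref{Btheta} and all of $Y_1^+$. Note that $\sum_iB^i_{j,k}\le j+k$ always holds. The next result therefore shows that one can neither replace $o(1/\log R)$ by $O(1/\log R)$ in (a), nor take $\omega=1$ in (b).

\begin{theorem}\label{TH5}
For every kernel satisfying \eqref{ker} with $\alpha<1$, there are $B$ satisfying \eqref{LMC}, \eqref{two}, \eqref{chip} and $\win\in Y_1^+$ with $\Tail_R(\win)=O(1/\log R)$ such that \eqref{eq}--\eqref{ic} has two distinct global mass-conserving solutions.
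\end{theorem}

\subsection{Stationary solutions}
The last result extends \cite[Theorem~2.5(a)]{AGL}.

\begin{theorem}\label{TH6}
Assume that $\sum_iB^i_{j,k}=2$ for all $j,k$, and let $\rho_1>\rho_0>0$. If $\alpha<1$, or if $\alpha=1$ and \eqref{sub} holds, then \eqref{eq} has a stationary solution $w^\star\in\bigcap_mY_m^+$ with $M_0(w^\star)=\rho_0$ and $M_1(w^\star)=\rho_1$. For $a_{j,k}=jk$ and $B$ given by \eqref{Btheta}, such a solution exists if and only if $(2-\theta)\rho_0>\theta\rho_1$.
\end{theorem}

\section{Existence}\label{sec3}

In this section $\alpha\le1$. We often use the bound $a_{j,k}\le a^*(jk)^\beta$, and we write $M_m$ for $M_m(w(t))$ when no confusion can arise.

\subsection{Approximation}\label{approx}
We leave the collision kernel unchanged and truncate $B$. For $n\ge2$, let $B^{(n)}$ coincide with $B$ when $j+k\le n+1$, and with the equal sharing rule \eqref{S} otherwise. Then $B^{(n)}$ satisfies \eqref{LMC}, \eqref{two} and \eqref{chip} with the same constants as $B$. The same is true of \eqref{nu}, whose left-hand side equals $2$ for equal sharing.

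Under $B^{(n)}$, collisions between clusters of size at most $n$ only produce such clusters. For data supported in $\{1,\dots,n\}$, equation \eqref{eq} thus reduces to a polynomial differential system in $\mathbb R^n$ which preserves non-negativity and $M_1$. Its solution is global and, extended by zero, is a mass-conserving solution for the coefficients $(a,B^{(n)})$. We denote by $w^n$ the one starting from $\win\one_{[1,n]}$.

For a sequence $\phi$, put
\[
\Delta\phi(j,k)=\sum_i\phi_iB^i_{j,k}-\phi_j-\phi_k .
\]

\begin{lemma}\label{basic}
Let $w$ be a solution on $[0,T)$ with $M_1(w)\le\rho_1$. Then $M_\beta\in L^1(0,t)$ for $t<T$. For bounded $\phi\ge0$, the function $\sum_i\phi_iw_i$ is locally absolutely continuous on $[0,T)$ and
\begin{equation}\label{weak}
\frac{d}{dt}\sum_i\phi_iw_i=\frac12\sum_{j,k}\Delta\phi(j,k)a_{j,k}w_jw_k.
\end{equation}
In particular, $M_0$ is non-decreasing. For $0\le s\le t<T$,
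\begin{equation}\label{lower}
w_i(t)\ge w_i(s)\exp\Big(-\int_s^t\sum_ka_{i,k}w_k\,d\tau\Big).
\end{equation}
If $w$ is mass-conserving, then $w\in C([0,T);Y_1)$ and, for $R\ge1$,
\begin{equation}\label{start}
\|w(t)-w(0)\|_1\le2\Tail_R(w(0))+2a^*\rho_1R^\beta\int_0^tM_\beta\,d\tau.
\end{equation}
If all moments are locally bounded on $(0,T)$, then $w\in C^1((0,T);Y_m)$ for all $m$, and \eqref{weak} holds on $(0,T)$ for every $\phi$ of polynomial growth.
\end{lemma}

\begin{proof}
We have $a_*M_\beta\le\sum_ka_{1,k}w_k\in L^1(0,t)$, and hence
\[\sum_{j,k}a_{j,k}w_jw_k\le2a^*\rho_1M_\beta\in L^1(0,t).\]
Multiply the integrated equation by $\phi_i$ and sum over $i$. The loss term is integrable, so the non-negative gain term is integrable too, and \eqref{weak} follows. The choice $\phi=1$ and \eqref{two} show that $M_0$ is non-decreasing. Dropping the gain term in \eqref{eq} gives \eqref{lower}.

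If the mass is conserved, then $\|w(t)-w(s)\|_1=2\sum_ii(w_i(s)-w_i(t))_+$. This gives continuity in $Y_1$ by dominated convergence, and \eqref{start} by \eqref{lower}. The last assertion holds because the right-hand side of \eqref{eq} is a continuous quadratic map from $Y_{m+\beta}$ to $Y_m$ for $m\ge1$.
\end{proof}

\subsection{Moment estimates}
All the estimates come from the bounded test functions $i\mapsto i\wedge R$. Put
\[
D_R(j,k)=\sum_i(i\wedge R)B^i_{j,k}-j\wedge R-k\wedge R,\qquad\gamma=\sigma\Big(\frac1q-1\Big).
\]

\begin{lemma}\label{hingelem}
For $R>0$ and $j\ge k$,
\begin{equation}\label{hinge}
D_R(j,k)\ge\gamma R\,\one_{\{j\ge R/q,\ j\ge Lk\}}-(k\wedge R)\,\one_{\{j>R/2\}}.
\end{equation}
\end{lemma}

\begin{proof}
If $j+k\le R$, then $D_R(j,k)=0$ by \eqref{LMC}. Let $j+k>R$, so that $j>R/2$. Write $i\wedge R=i\min\{1,R/i\}$. The factor $\min\{1,R/i\}$ is at least $R/(j+k)$ for every fragment. It is at least $R/(q(j+k))$ when $i\le qj$ and $j\ge R/q$. By \eqref{LMC} and \eqref{chip},
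\begin{equation}\label{hinge0}
\sum_i(i\wedge R)B^i_{j,k}\ge R\big(1+\gamma\one_{\{j\ge R/q,\ j\ge Lk\}}\big),
\end{equation}
and \eqref{hinge} follows.
\end{proof}

The last term in \eqref{hinge} will be controlled by
\[
\Theta_R(y)=\sum_kk^\alpha\min\{1,k/R\}\,y_k .
\]
This quantity is non-increasing in $R$, is at most $M_1(y)$, and satisfies
\begin{equation}\label{Theta}
\Theta_R(y)\le R^{\alpha_+-1}M_1(y),\qquad R\ge1.
\end{equation}

\begin{proposition}\label{key}
For $p>0$ there are positive constants $\eta_p,c_p,C_p$, depending only on $p$ and the parameters, with the following property. Let $w$ be a solution on $[0,T)$ with $\rho_0\le M_0\le M_1\le\rho_1$. Let $0\le s<t<T$ and $J\ge1$ be such that
\begin{equation}\label{small}
\Theta_J(w(\tau))\le\eta_p,\qquad\tau\in[s,t].
\end{equation}
If $p<1$, then $M_{p+\beta}\in L^1(s,t)$. If $w$ is mass-conserving and $p=1$, then
\begin{equation}\label{p1}
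c_1\int_s^tM_{1+\beta}\,d\tau\le\rho_1+\int_1^\infty E_R(w(s))\frac{dR}{R}+C_1J^\beta(t-s).
\end{equation}
If $w$ is mass-conserving and $p>1$, then
\begin{equation}\label{pm}
M_p(w(t))+c_p\int_s^tM_{p+\beta}\,d\tau\le M_p(w(s))+C_pJ^{p+\beta-1}(t-s).
\end{equation}
\end{proposition}

\begin{proof}
Set $K=2\rho_1/\rho_0$. Since $\sum_{k>K}w_k\le\rho_0/2$, we have
\begin{equation}\label{reservoir}
\sum_{k\le K}k^\alpha w_k\ge\frac{\rho_0}{2K^{|\alpha|}}.
\end{equation}
With $\delta=\gamma a_*\rho_0K^{-|\alpha|}/2$, we deduce from \eqref{ker}, \eqref{weak} and \eqref{hinge} that
\begin{equation}\label{NR}
\frac{d}{d\tau}N_R(w)\ge R\sum_jj^\beta w_j\Big[\delta\,\one_{\{j\ge R/q,\ j\ge LK\}}-a^*\Theta_R(w)\,\one_{\{j>R/2\}}\Big].
\end{equation}
Choose $\eta_p=\delta q^p/(2^{p+2}a^*)$, and $\Gamma\ge LK$ such that $\delta(q\Gamma)^p\ge4a^*\rho_1$. For $R_1\ge\Gamma J$, multiply \eqref{NR} by $R^{p-2}$ and integrate over $R\in(0,R_1)$. We examine the resulting coefficient of $j^\beta w_j$, writing $y=j\wedge R_1$.

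If $j\ge\Gamma J$, then $y\ge\Gamma J$. We use $\Theta_R\le\rho_1$ for $R<J$ and $\Theta_R\le\eta_p$ for $R\ge J$. The coefficient is then at least
\[
\frac1p\Big[\delta(qy)^p-a^*\rho_1J^p-a^*\eta_p(2y)^p\Big]\ge\frac{\delta q^p}{2p}\,y^p.
\]
If $j<\Gamma J$, the coefficient is at least $-a^*\rho_1(2j)^p/p$. Moreover,
\[\sum_{j<\Gamma J}j^{p+\beta}w_j\le\rho_1(\Gamma J)^{(p+\beta-1)_+}.\]
All terms are integrable in time because $M_\beta$ is. Hence, with $c,C>0$ depending only on $p$ and the parameters,
\begin{multline}\label{master}
c\int_s^t\sum_jj^\beta(j\wedge R_1)^pw_j\,d\tau\\
\le\int_0^{R_1}R^{p-2}\big[N_R(w(t))-N_R(w(s))\big]dR+CJ^{(p+\beta-1)_+}(t-s).
\end{multline}

We now let $R_1\to\infty$, using monotone convergence. If $p<1$, the right-hand side stays bounded since $0\le N_R\le\rho_1(R\wedge1)$. If the mass is conserved, the bracket equals $E_R(w(s))-E_R(w(t))$. For $p=1$ we get \eqref{p1}, the range $R<1$ contributing at most $\rho_1$. For $p>1$ we get \eqref{pm} from the identity
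\[
\int_0^\infty R^{p-2}E_R(w)\,dR=\frac{M_p(w)}{p(p-1)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{mom}
Let $w$ be a mass-conserving solution on $[0,T)$ with $\rho_0\le M_0\le M_1\le\rho_1$.
\begin{itemize}
\item[(a)] For all $p>0$ and $t<T$, condition \eqref{small} holds on $[0,t]$ for some $J$. If $\alpha<1$, then $J$ depends only on $p$ and the parameters.
\item[(b)] All moments of $w$ are locally bounded on $(0,T)$.
\item[(c)] If \eqref{small} holds on $[s,t]$ with $p=m>1$, then
\begin{align}
M_m(w(t))&\le C\big(J^{m-1}+(t-s)^{-(m-1)/\beta}\big),\label{m1}\\
M_m(w(t))&\le\max\{M_m(w(s)),CJ^{m-1}\},\label{m2}
\end{align}
where $C$ depends only on $m$ and the parameters.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Use \eqref{Theta} if $\alpha<1$. If $\alpha=1$, the continuous functions $\tau\mapsto\Theta_J(w(\tau))$ decrease to zero as $J\to\infty$, and Dini's theorem applies.

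(b) Choose $p\in(0,1)$ with $m_0=p+\beta>1$. By Proposition~\ref{key}, $M_{m_0}(w(s))$ is finite for almost every $s$. By \eqref{pm}, $M_{m_0}$ is then locally bounded on $(0,T)$ and $M_{m_0+\beta}$ is locally integrable there. Repeat the argument with $m_0+\beta$, $m_0+2\beta$, and so on.

(c) Put $r=\beta/(m-1)$. H\"older's inequality gives $M_{m+\beta}\ge\rho_1^{-r}M_m^{1+r}$. By (b) and Lemma~\ref{basic}, $M_m$ is $C^1$ on $(0,T)$. Applying \eqref{pm} on subintervals of $(s,t)$, we find
\[
\frac{dM_m}{d\tau}\le c\big(Z^{1+r}-M_m^{1+r}\big),\qquad Z=CJ^{m-1}.
\]
The function $Z+(cr(\tau-s))^{-1/r}$ is a supersolution which blows up as $\tau\downarrow s$, whence \eqref{m1}. Constants not smaller than $Z$ are supersolutions too, and $\limsup_{\tau\downarrow s}M_m(w(\tau))\le M_m(w(s))$ by \eqref{pm}. This proves \eqref{m2}.
\end{proof}

\subsection{Proof of Theorem~\ref{TH1}}

\begin{lemma}\label{compact}
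Let $v^n$ be mass-conserving solutions on $[0,T)$ for coefficients $(a,B_n)$, where each $B_n$ satisfies \eqref{LMC} and $B_n\to B$ pointwise. Assume that $v^n(0)\to\win$ in $Y_1$ and that, for $m=2+\beta$ and every $t_0<T$,
\[
\sup_n\sup_{0<t\le t_0}t^{(m-1)/\beta}M_m(v^n(t))<\infty.
\]
Then a subsequence converges in $C([0,t_0];Y_1)$, for all $t_0<T$, to a mass-conserving solution to \eqref{eq}--\eqref{ic}.
\end{lemma}

\begin{proof}
By interpolation, $M_r(v^n(t))\le Ct^{-(r-1)_+/\beta}$ on $(0,t_0]$ for $r\le m$. Hence $\int_0^tM_\beta(v^n)\,d\tau\le Ct^\zeta$ with $\zeta=\min\{1,1/\beta\}$. By \eqref{start}, the sequence $(v^n)$ is equicontinuous in $Y_1$ at $t=0$. On $[s,t_0]$ with $s>0$, it is bounded in $Y_m$, which embeds compactly in $Y_{1+\beta}$, and it is uniformly Lipschitz continuous in $Y_1$.

The Arzel\`a--Ascoli theorem, interpolation and a diagonal argument give a subsequence converging to some $w$ in $C([0,t_0];Y_1)$ and in $C([s,t_0];Y_{1+\beta})$, for all $0<s<t_0<T$. In particular, $w(0)=\win$ and $M_1(w)$ is constant.

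Since $(B_n)^i_{j,k}a_{j,k}\le2a^*(jk)^{1+\beta}$, we may pass to the limit in the equation integrated over $[s,t]$. Finally, let $s\to0$. The loss term is integrable because $M_\beta(w)\in L^1(0,t)$, and the gain term is then integrable by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
For a mass-conserving solution, \eqref{create} and \eqref{prop} follow from Lemma~\ref{basic} and Corollary~\ref{mom} with $s=0$. This applies to $w^n$ for large $n$, with $\rho_0/2$ in place of $\rho_0$. Lemma~\ref{compact} then provides a global mass-conserving solution.

Now let $w$ be a solution with $M_1(w(t))\le M_1(\win)$. By \eqref{Theta} and Proposition~\ref{key} with $p\in(\alpha_+,1)$, we have $M_{\alpha_++\beta}\in L^1(0,t)$. By \eqref{Theta} and \eqref{NR},
\[
N_R(w(t))\ge N_R(\win)-2a^*\rho_1\int_0^t\sum_{j>R/2}j^{\alpha_++\beta}w_j\,d\tau,\qquad R\ge1.
\]
Letting $R\to\infty$ gives $M_1(w(t))\ge M_1(\win)$.
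\end{proof}

\begin{remark}\label{notwo}
Assumption \eqref{two} was used only to bound $M_0$ from below. If $\beta\le1$, then \eqref{lower} gives $M_0(w^n(t))\ge\win_ie^{-a^*\rho_1it}$ for $n\ge i$, which serves the same purpose on bounded time intervals. For $\alpha<1$ and $\beta\le1$, global mass-conserving solutions thus exist without \eqref{two}.
\end{remark}

\subsection{The borderline case \texorpdfstring{$\alpha=1$}{alpha=1}}
Here \eqref{Theta} gives no smallness, and we obtain \eqref{small} by looking backward in time. We select a wide range of sizes which is almost empty at time $t$, so that it was almost empty shortly before. If much mass lay above this range, $N_R$ would have increased by more than the total mass in the meantime.

\begin{lemma}\label{tail}
Let $\alpha=1$, and let $w$ be a mass-conserving solution on $[0,T)$ with $M_1(w)\le\rho_1$. Assume that $\sum_{j\le K_*}jw_j\ge\rho_*$ on $[0,T)$, where $K_*\ge1$, $\rho_*>0$ and
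\[
d:=a_*(\nu_0-1)\rho_*-\bar a(2-\nu_\infty)(\rho_1-\rho_*)>0.
\]
Then \eqref{create} holds on $(0,T)$. The constant $F_m$ depends only on $m$, $K_*$, $\rho_*$, $\bar a$, the parameters and the constants in \eqref{nu}.
\end{lemma}

\begin{proof}
We claim that, for each $\eta>0$, there is $C_\eta$ independent of $w$ and $T$ such that
\begin{equation}\label{claim}
\Tail_{R'}(w(t))\le\eta\qquad\text{for } R'\ge C_\eta(1+1/t)^{1/\beta},\quad t\in(0,T).
\end{equation}
Assume this for the moment. We have $\Theta_J\le\Tail_{R'}+\rho_1R'/J$ and $M_0\ge\rho_*/K_*$. Taking $\eta=\eta_m/2$, we see that \eqref{small} holds on $[t/2,t]$ with $p=m$ and $J=C(1+1/t)^{1/\beta}$. Then \eqref{create} follows from \eqref{m1}.

\emph{Choice of a scale.} Put
\[
A_0=\bar a\max\{1,\rho_1\},\qquad A_1=1+\frac{2(2+\rho_1)}{\eta},\qquad H=\frac{4A_1\rho_1}{d}.
\]
Fix $\varepsilon>0$ such that
\[
\varepsilon\le\min\Big\{1,\frac\eta4,\frac{\nu_0-1}2\Big\},\qquad\varepsilon\,(2a_*\rho_1+\bar a\rho_1+A_0A_1)\le\frac d2.
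\]
Take $\Lambda\ge\max\{2,1/\varepsilon\}$ so large that \eqref{nu} holds and $\rho_1(e^{A_0H/\Lambda}-1)\le\varepsilon$. Set $\varepsilon'=\varepsilon\Lambda^{1-\beta}e^{-A_0\Lambda^\beta H}$, and fix an integer $n\ge\rho_1/\varepsilon'$.

Given $t\in(0,T)$, let $R_0=\max\{\Lambda K_*,(H/t)^{1/\beta}\}$. The intervals $(R/\Lambda,\Lambda R]$ with $R=\Lambda^{2l}R_0$, $0\le l<n$, are disjoint. One of them therefore carries a mass at most $\varepsilon'$ at time $t$, and we fix the corresponding $R$. Call a size \emph{small}, \emph{medium} or \emph{large} according to whether it lies below, in or above this interval. Let $f$, $b$ and $g$ be the masses carried by these three classes, and let $G=\sum_{j>\Lambda R}j^\beta w_j$. Since $\Lambda R<\Lambda^{2n}R_0$, it suffices to prove that $g(t)\le\eta$. Assume that $g(t)>\eta$.

\emph{Backward estimates.} Since $R^\beta t\ge H$, there is $s_0\in[0,t)$ such that
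\[
\int_{s_0}^t(R^\beta+RM_\beta)\,ds=H.
\]
We have $\sum_ka_{j,k}w_k\le\bar a(\rho_1j^\beta+jM_\beta)$, so \eqref{lower} gives
\[
w_j(s)\le w_j(t)\exp\big(A_0H\max\{j/R,(j/R)^\beta\}\big),\qquad s\in[s_0,t].
\]
On $[s_0,t]$ it follows that $b\le\varepsilon\Lambda^{1-\beta}\le\varepsilon$ and $f\le f(t)+\varepsilon$. By mass conservation, $g\ge g(t)-2\varepsilon\ge\eta/2$. Also $f\ge\rho_*$ and $g\le\rho_1-\rho_*$. Medium sizes contribute at most $\varepsilon R^{\beta-1}$ to $M_\beta$, and small sizes at most $\rho_1R^{\beta-1}$. As $G\ge R^{\beta-1}\eta/2$, we obtain
\[
R^{\beta-1}+M_\beta\le A_1G\qquad\text{on }[s_0,t].
\]

\emph{Growth of $N_R$.} The quantity $D_R/R$ vanishes for two small sizes. By \eqref{nu}, it is at least $\nu_0-1-2\varepsilon$ for a large and a small size, and at least $\nu_\infty-2-\varepsilon$ for two large sizes. By \eqref{hinge}, it is always at least $-1$, and we use this bound when one size is medium. Hence \eqref{weak} yields
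\begin{align*}
\frac1R\frac{dN_R}{ds}&\ge(\nu_0-1-2\varepsilon)a_*fG-(2-\nu_\infty+\varepsilon)\bar agG-\varepsilon A_0(R^{\beta-1}+M_\beta)\\
&\ge\frac d2\,G\ge\frac{d}{2A_1}(R^{\beta-1}+M_\beta).
\end{align*}
Integrating over $[s_0,t]$ gives $N_R(w(t))\ge dH/(2A_1)=2\rho_1$. This contradicts $N_R\le\rho_1$ and proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH3}]
By \eqref{sub}, we may choose $\rho_*<\rho_0'<\rho_0$ such that $d>0$. Let $K_*\ge\rho_1/(\rho_0'-\rho_*)$. A mass-conserving solution with $M_0(w(0))\ge\rho_0'$ and $M_1\le\rho_1$ satisfies
\[\sum_{j\le K_*}jw_j\ge M_0-\frac{\rho_1}{K_*}\ge\rho_*.\]
Lemma~\ref{tail} thus applies to every mass-conserving solution starting from $\win$. It also applies to $w^n$ for large $n$, with constants independent of $n$. Existence then follows from Lemma~\ref{compact}.
\end{proof}

\section{Gelation}\label{sec4}

In this section $B$ is given by \eqref{Btheta}, $\rho_0=M_0(\win)$ and $\rho_1=M_1(\win)$. Let $\theta>0$, and let $w$ be any solution. Since $B^1_{j,k}\ge\theta$, Definition~\ref{def} with $i=1$ shows that $\sum_{j,k}a_{j,k}w_jw_k$ is locally integrable in time. We may therefore sum the equations over $i$. As each collision produces two fragments,
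\begin{equation}\label{number}
w_1(t)\le M_0(w(t))=\rho_0 .
\end{equation}
We show that mass conservation forces the production of more monomers than \eqref{number} allows.

\begin{proof}[Proof of Theorem~\ref{TH2}]
Since $\beta\ge\alpha\ge1$, we have $a_{j,k}\ge\frac{a_*}2(j^\beta k+jk^\beta)$ and $M_\beta\ge\rho_1$. Also $a_{1,k}\le a^*k^\beta$. By \eqref{number}, a mass-conserving solution satisfies
\[
\frac{dw_1}{dt}\ge\frac{\theta a_*}2\rho_1M_\beta-a^*\rho_0M_\beta\ge\frac{\rho_1}2(\theta a_*\rho_1-2a^*\rho_0).
\]
Integrating and using \eqref{number} once more gives the bound on $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
For $j\ge R$, the left-hand side of \eqref{nu} is at least $2-\theta-2R/j$. We may thus take $\nu_0=\nu_\infty=2-\theta$.

(a) Here $a_*=1$ and $\bar a=1/2$, so \eqref{sub} reads $(2-\theta)\rho_0>\theta\rho_1$. Theorem~\ref{TH3} gives existence in that case.

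Suppose next that $(2-\theta)\rho_0=\theta\rho_1$. Then $\rho_0<\rho_1$, so $\win_l>0$ for some $l\ge2$. Fix $T<\infty$. By \eqref{lower}, for $t<T$ and $n,K_*\ge l$,
\[
\sum_{j\le K_*}jw^n_j(t)\ge M_0(w^n(0))-\frac{\rho_1}{K_*}+\win_le^{-\rho_1lT}.
\]
For large $n$ and $K_*$, the right-hand side exceeds some fixed $\rho_*>\rho_0$, for which $d>0$. Lemma~\ref{tail} applies on $[0,T)$. Since $T$ is arbitrary, Lemma~\ref{compact} gives a global mass-conserving solution.

Finally, recall that $B^1_{1,1}=2$ and $B^1_{j,k}\ge\theta$. Any mass-conserving solution thus satisfies
\begin{equation}\label{mono}
\frac{dw_1}{dt}\ge\frac\theta2(\rho_1^2-w_1^2)+w_1^2-\rho_1w_1=\frac12(\rho_1-w_1)\big(\theta\rho_1-(2-\theta)w_1\big).
\end{equation}
If $(2-\theta)\rho_0<\theta\rho_1$, then \eqref{number} bounds the right-hand side from below by a positive constant. By \eqref{number} again, the solution cannot be global.

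(b) Here $a_*=\bar a=1$, so \eqref{sub} reads $\rho_0>\theta\rho_1$. Assume instead that $\rho_0<\theta\rho_1$. H\"older's inequality over the sizes $j\ge2$ gives $M_\beta\ge(\rho_1-\rho_0)^\beta(\rho_0-w_1)^{1-\beta}$. A mass-conserving solution therefore satisfies
\begin{align*}
\frac{dw_1}{dt}&\ge\theta\rho_1M_\beta-w_1(\rho_1+M_\beta)\\
&\ge(\theta\rho_1-\rho_0)(\rho_1-\rho_0)^\beta(\rho_0-w_1)^{1-\beta}-\rho_0\rho_1.
\end{align*}
Let $\win$ be supported on $\{1,N\}$ and have moments $\rho_0$ and $\rho_1$. Then $\rho_0-\win_1=(\rho_1-\rho_0)/(N-1)$. For large $N$, the right-hand side above exceeds $1$ as long as $w_1\ge\win_1$. Hence $w_1(t)\ge\win_1+t$, and \eqref{number} excludes a global solution.
\end{proof}

\begin{remark}
For $a_{j,k}=jk$, mass conservation never fails instantaneously, whatever $B$ and $\win$. Indeed, \eqref{start} gives
\[\Theta_J(w^n(t))\le\Theta_J(\win)+2\Tail_R(\win)+2\rho_1^2Rt.\]
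For large $J$ and $R$, condition \eqref{small} with $p=3$ therefore holds on a short time interval independent of $n$. Estimate \eqref{m1} and Lemma~\ref{compact} give a mass-conserving solution on that interval.
\end{remark}

\section{Continuous dependence on initial data and uniqueness}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{TH4}]
Let $w$ and $v$ be mass-conserving solutions on $[0,T)$ starting from $\win$, and fix $t_0<T$. Put $\xi=w-v$ and $u=w+v$. Constants may now depend on $w$, $v$ and $t_0$. By Corollary~\ref{mom},
\begin{equation}\label{sing}
M_r(u(t))\le Ct^{-(r-1)_+/\beta},\qquad t\in(0,t_0],\quad r\in\mathbb R.
\end{equation}

\emph{Step 1: a differential inequality.} Let $X=\sum_i\phi_i|\xi_i|$, where $i\le\phi_i\le2i$. Then $X$ is continuous and $X(0)=0$. Multiply the equation for $\xi_i$ by $\phi_i\operatorname{sign}\xi_i$ and use $w_jw_k-v_jv_k=\frac12(\xi_ju_k+u_j\xi_k)$. Almost everywhere in $(0,t_0)$, we get
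\begin{equation}\label{diff0}
\frac{dX}{dt}\le\frac12\sum_j|\xi_j|\sum_k\big[\Delta\phi(j,k)+2\phi_k\big]a_{j,k}u_k .
\end{equation}
We claim that, for a suitable $\phi$,
\begin{equation}\label{diff}
\frac{dX}{dt}\le\lambda X+CM_{1+\beta}(u)\|\xi\|_{\alpha_+},
\end{equation}
where $\lambda=CM_{\alpha+\beta}(u)$ if $\beta\le1$, and $\lambda=C\big(1+M_{1+\alpha}(u)^{(p+\beta-1)/p}\big)$ if $\beta>1$. In the second case, $p\in(0,1)$ is arbitrary.

If $\beta\le1$, take $\phi_i=i$, so that $\Delta\phi=0$. Since $j^\beta\le jk^{\beta-1}$ for $k\le j$,
\[
\sum_kka_{j,k}u_k\le a^*\big(jM_{\alpha+\beta}(u)+j^\alpha M_{1+\beta}(u)\big),
\]
which gives \eqref{diff}.

If $\beta>1$, take $\phi_i=2i-i^p$. By \eqref{LMC} and \eqref{chip},
\[
\sum_ii^pB^i_{j,k}\ge(j+k)^p\big(1+\sigma(q^{p-1}-1)\one_{\{j\ge Lk\}}\big).
\]
Hence $\Delta\phi(j,k)+2\phi_k\le5k-cj^p\one_{\{j\ge Lk\}}$ for all $j,k$. By \eqref{reservoir}, the inner sum in \eqref{diff0} is at most
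\[
5a^*j^\alpha M_{1+\beta}(u)+\Big[5a^*j^\beta M_{1+\alpha}(u)-cj^{p+\beta}\one_{\{j\ge LK\}}\Big].
\]
The bracket can be positive only if $j<LK$ or $j^p\le CM_{1+\alpha}(u)$. It is thus at most $j\lambda$, and \eqref{diff} follows.

When $\alpha<1$, choose $p\in(\alpha_+,1)$. Then $\lambda\in L^1(0,t_0)$ by \eqref{sing}, because $(\alpha+\beta-1)_+<\beta$ and $\alpha_+(p+\beta-1)<p\beta$. When $\alpha=\beta=1$, we have $\lambda=CM_{1+\beta}(u)$. In both situations, Gronwall's lemma gives
\begin{equation}\label{gron}
X(t_0)\le CX(s)\exp\Big(C\int_s^{t_0}M_{1+\beta}(u)\,dt\Big),\qquad0<s<t_0.
\end{equation}

\emph{Step 2: the singularity at $t=0$.} Let $e(s)=\|w(s)-\win\|_1+\|v(s)-\win\|_1$ and $\zeta=\min\{1,1/\beta\}$. For small $s$, \eqref{sing} and \eqref{start} with $R=s^{-\zeta/(2\beta)}$ give
\begin{equation}\label{es}
X(s)\le2e(s)\le8\Tail_{s^{-\zeta/(2\beta)}}(\win)+Cs^{\zeta/2}.
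\end{equation}
We now apply \eqref{p1} to $w$ and $v$ on $[s,t_0]$. For $R\le s^{-1/\beta}$ we use $E_R(w(s))\le\Tail_R(\win)+e(s)$. For larger $R$ we use $E_R(w(s))\le M_2(w(s))/R\le Cs^{-1/\beta}/R$. The same bounds hold for $v$, so that
\begin{equation}\label{int}
\int_s^{t_0}M_{1+\beta}(u)\,dt\le C+C\int_1^{s^{-1/\beta}}\Tail_R(\win)\frac{dR}R+Ce(s)\log\frac1s .
\end{equation}

\emph{Step 3: conclusion.} In case (a), \eqref{es} gives $e(s)=o(1/\log(1/s))$, and the right-hand side of \eqref{int} is $o(\log\log(1/s))$. Then \eqref{gron} yields $X(t_0)\le C(\log(1/s))^{-1+o(1)}$, which tends to $0$ as $s\to0$.

In case (b), the right-hand side of \eqref{int} is $o(\log(1/s))$ for any $\win\in Y_1^+$. By \eqref{gron}, it suffices to show that $X(s)\le Cs^\chi$ for some $\chi>0$. The bound on the number of fragments, \eqref{eq} and \eqref{sing} give
\[
\|\xi(t)\|_0\le C\int_0^tM_{\omega+\beta}(u)\,d\tau\le Ct^{\chi_0}
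\]
with $\chi_0>0$, since $\omega<1$. By H\"older's inequality, $\|\xi(t)\|_{\alpha_+}\le Ct^\chi$ with $\chi=\chi_0(1-\alpha_+)$. Now \eqref{sing} and \eqref{diff} give $dX/dt\le\lambda X+Ct^{\chi-1}$, whence $X(s)\le Cs^\chi$.

In case (c), we may assume that $\beta>1$, since $\beta=1$ is covered by (a). By \eqref{pm}, $M_{m+\beta}(u)\in L^1(0,t_0)$. H\"older's inequality gives $M_2(u)\le CM_{m+\beta}(u)^{1/(m+\beta-1)}$. Choose $p<1$ such that $p+\beta-1\le p(m+\beta-1)$. Then both $\lambda$ and $M_{1+\beta}(u)$ are integrable on $(0,t_0)$, and \eqref{diff} implies that $X=0$.

Finally, continuous dependence follows from \eqref{create}, Lemma~\ref{compact} and the uniqueness of the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH5}]
We let monomers shatter every cluster they meet, while all other collisions result in equal sharing:
\[
B^i_{j,1}=B^i_{1,j}=(j+1)\delta_{i,1}\quad(j\ge1),\qquad B^i_{j,k}=S^i_{j,k}\quad(j,k\ge2).
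\]
Conditions \eqref{LMC}, \eqref{two} and \eqref{chip} hold. Put $c_0=\exp(-2\cdot4^\beta a^*)$, and fix $\kappa\ge1$ such that
\begin{equation}\label{kappa}
a_*\Big(\frac{c_0\kappa\beta}2-1\Big)>1.
\end{equation}
Define $\win$ by $\win_1=0$ and $\Tail_R(\win)=\min\{1,\kappa/\log R\}$ for all integers $R\ge2$. Then $M_1(\win)=1$.

Under $B$ and under $B^{(n)}$, monomers are produced only by collisions involving a monomer. The approximations of Section~\ref{approx} thus satisfy $w_1^n\equiv0$. Their limit is a global mass-conserving solution with $w_1\equiv0$.

To construct a second solution, let $\varepsilon\in(0,1)$ and let $v^\varepsilon$ be a global mass-conserving solution starting from $(\win_i+\varepsilon\delta_{i,1})_{i\ge1}$. Its mass is at most $2$. The function $y=v^\varepsilon_1$ is $C^1$ for $t>0$ and satisfies
\begin{equation}\label{y}
\frac{dy}{dt}=y\sum_{j\ge2}ja_{1,j}v^\varepsilon_j\ge a_*yR^\beta\,\Tail_R(v^\varepsilon)\ge0
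\end{equation}
for every integer $R\ge2$.

We bound $\Tail_R(v^\varepsilon)$ from below by means of \eqref{weak} with $\phi_i=i\one_{\{i\ge R\}}$. Collisions with monomers decrease it at a rate at most $dy/dt$. For $j\ge k\ge2$, we have $\Delta\phi(j,k)\ge0$ unless $k<R\le j$ and $j+k<2R$. In that case $\Delta\phi(j,k)\ge-j$ and $a_{j,k}\le a^*(2R)^\beta k$. Therefore
\[
\frac d{dt}\Tail_R(v^\varepsilon)\ge-2a^*(2R)^\beta\,\Tail_R(v^\varepsilon)-\frac{dy}{dt},
\]
and, since $y$ is non-decreasing,
\[
\Tail_R(v^\varepsilon(t))\ge e^{-2a^*(2R)^\beta t}\,\Tail_R(\win)-y(t).
\]

Let $\ell(t)=1/\log(1/t)$, and choose $R=\lceil t^{-1/\beta}\rceil$ at time $t$. There is $t_0\in(0,1)$, independent of $\varepsilon$, such that $1\le R^\beta t\le2^\beta$ and $\Tail_R(\win)\ge\kappa\beta\ell(t)/2$ for $t\le t_0$. By \eqref{y},
\[
t\frac{dy}{dt}\ge a_*y\Big(\frac{c_0\kappa\beta}2\,\ell-y\Big),\qquad0<t\le t_0.
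\]
Now $y(0)=\varepsilon>0=\ell(0+)$ and $t\,d\ell/dt=\ell^2$. At a first time in $(0,t_0]$ where $y=\ell$, condition \eqref{kappa} would give $dy/dt>d\ell/dt$, which is impossible. Hence $v_1^\varepsilon>\ell$ on $(0,t_0]$ for every $\varepsilon$.

By \eqref{create} and Lemma~\ref{compact}, $v^\varepsilon$ converges along a sequence $\varepsilon\to0$ to a global mass-conserving solution $v$ starting from $\win$. It satisfies $v_1\ge\ell>0$ on $(0,t_0]$, so that $v\ne w$.
\end{proof}

\section{Stationary solutions}\label{sec6}

We use the dynamical approach of \cite{AGL}, but apply it to the finite-dimensional systems. We recall that a continuous semiflow on a non-empty compact convex subset of $\mathbb R^n$ has a stationary point \cite[Proposition~22.13]{Am}.

\begin{proof}[Proof of Theorem~\ref{TH6}]
For $n\ge\max\{2,\rho_1/\rho_0\}$, the set
\[
\mathcal Z_n=\{y\in[0,\infty)^n:\ M_0(y)=\rho_0,\ M_1(y)=\rho_1\}
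\]
is compact and convex. It is non-empty, as it contains a sequence supported on $\{1,n\}$. Under $B^{(n)}$ every collision produces exactly two fragments, so $\mathcal Z_n$ is positively invariant for the system of Section~\ref{approx}. It therefore contains a stationary point $z^n$.

Apply \eqref{create} to $z^n$ and let $t\to\infty$. We get $M_m(z^n)\le F_m$ for all $m>1$, with $F_m$ independent of $n$. A subsequence thus converges in every $Y_m$, and its limit is a stationary solution with the required moments.

For $a_{j,k}=jk$ and $B$ given by \eqref{Btheta}, condition \eqref{sub} is $(2-\theta)\rho_0>\theta\rho_1$. Conversely, a stationary solution with $\rho_1>\rho_0$ has $w_1^\star<\rho_0$. If $(2-\theta)\rho_0\le\theta\rho_1$, the right-hand side of \eqref{mono} is then positive, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL0} M.~Ali, A.~K.~Giri and Ph.~Lauren\c{c}ot, \emph{Well-posedness of the discrete collision-induced breakage equation and various properties of solutions}, arXiv:2209.15411.

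\bibitem{AGL} M.~Ali, A.~K.~Giri and Ph.~Lauren\c{c}ot, \emph{The discrete collision-induced breakage equation with mass transfer: well-posedness and stationary solutions}, arXiv:2306.16263.

\bibitem{AL} M.~Ali and Ph.~Lauren\c{c}ot, \emph{Global solutions to the discrete nonlinear breakage equations without mass transfer}, arXiv:2507.06685.

\bibitem{Am} H.~Amann, \emph{Ordinary Differential Equations. An Introduction to Nonlinear Analysis}, de Gruyter, Berlin, 1990.

\bibitem{BLL} J.~Banasiak, W.~Lamb and Ph.~Lauren\c{c}ot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, CRC Press, Boca Raton, 2019.

\bibitem{JG} R.~G.~Jaiswal and A.~K.~Giri, \emph{Mass-conserving weak solutions to the continuous nonlinear fragmentation equation in the presence of mass transfer}, arXiv:2411.15561.

\bibitem{LW} Ph.~Lauren\c{c}ot and D.~Wrzosek, \emph{The discrete coagulation equations with collisional breakage}, J. Statist. Phys. \textbf{104} (2001), 193--220.

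\bibitem{LL} S.~Luo and J.-G.~Liu, \emph{No gelation and global existence for a Boltzmann equation with regularly varying mass-exchange rates}, arXiv:2607.25112.

\bibitem{MW} S.~Mischler and B.~Wennberg, \emph{On the spatially homogeneous Boltzmann equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{16} (1999), 467--501.

\end{thebibliography}
\end{document}
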